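\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\sM}{\mathcal M}
\newcommand{\sF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\VRD}{\mathrm{VRD}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\TJ}{\mathrm{TJ}}
\newcommand{\ET}{\mathrm{E}}
\newcommand{\NDL}{\mathrm{NDL}}
\newcommand{\US}{\mathrm{US}}
\newcommand{\LS}{\mathrm{LS}}

\begin{document}

\title[The ratio test for limsup laws]{A short proof of the ratio test for
limsup laws of Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

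\begin{abstract}
Cho, Kim and Lee showed, for a general class of Markov processes on metric
measure spaces, that comparing the tail of the jumping kernel with the mean exit
time from balls decides whether some non-decreasing function $\Psi$ makes
$\limsup d(x,X_t)/\Psi(t)$ positive and finite. We give a short proof of their
theorem, treating small and large times together. It rests on a crossing
inequality for exit times and on Doeblin's minorization argument. Neither
truncated processes nor regularity estimates are used, and several scaling
assumptions turn out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction and main results}

A limsup law describes the largest displacements of a process from its starting
point, as $t\to0$ or as $t\to\infty$. The rotationally invariant $\beta$-stable
process $Y$ in $\R^d$ exhibits the two forms that such a law can take. For
$\beta=2$, the law of the iterated logarithm says that
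$\limsup |Y_t|/(t\log|\log t|)^{1/2}$ is a positive and finite constant. For
$\beta<2$ and any positive non-decreasing $\Psi$, the value of
$\limsup|Y_t|/\Psi(t)$ is $0$ or $\infty$ according as $\int\Psi(t)^{-\beta}dt$
converges or diverges at the endpoint in question. See \cite[\S\S47--48]{Sa}.
This suggests the following problem.

\begin{quote}
$\mathbf{(Q)}$ Which processes admit a non-decreasing normalization with a
positive and finite limsup?
\end{quote}

For random walks it was studied by Feller \cite{Fe} and Kesten \cite{Ke}. For
one-dimensional L\'evy processes it was studied by Fristedt \cite{Fr} and by Wee
and Kim \cite{WK}, who found a ratio test. Beyond independent increments, laws
of the first form were proved for diffusions on fractals in \cite{BP,BK}. Laws
of the second form were proved for stable-like processes in \cite{KKW} and, at
zero, for L\'evy-type processes in \cite{Ku}. Cho, Kim and Lee \cite{CKL}
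answered $\mathbf{(Q)}$ for Markov processes on metric measure spaces, under
assumptions made only at small scales or only at large scales. Our aim is to
give a simpler proof of their answer. We begin by recalling their setting.

\medskip

Let $(M,d)$ be a locally compact separable metric space, $o\in M$ a fixed point
and $\mu$ a Radon measure with full support. Write $B(y,r)$ for the open ball
and $V(y,r)=\mu(B(y,r))$. Let $X=(X_t,\sF_t,\theta_t,\P^x)$ be a Borel standard
process on $M_\partial=M\cup\{\partial\}$ with lifetime $\zeta$. In particular,
$X$ is strong Markov, and its paths are right continuous and have left limits in
$M$ on $(0,\zeta)$. We put $d(y,\partial)=\infty$ and
$\tau(y,r)=\inf\{t>0:X_t\notin B(y,r)\}$.

We assume that $X$ has a L\'evy system of the form $(J(y,dz),dt)$, killing
included, and set $\bar J(y,r)=J(y,M_\partial\setminus B(y,r))$. By the L\'evy
system formula \cite{BJ}, for stopping times $S\le T$ and any positive Borel
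function $\rho$,
\begin{equation}\label{e:LS}
\E^x\,\#\{t\in(S,T]:\ X_{t-}\text{ exists in }M,\ d(X_{t-},X_t)\ge\rho(t)\}
=\E^x\int_S^T\bar J(X_t,\rho(t))\,dt ,
\end{equation}
where $\bar J(\partial,\cdot)=0$.

\emph{Throughout, $\phi\le\psi$ are continuous, strictly increasing, positive
functions on $(0,\infty)$ with $\phi(0+)=0$ and $\phi(\infty)=\infty$. The
symbol $*$ stands for either $0$ or $\infty$.}

\begin{defn}
(i) If $*=0$, fix an open set $U\subset M$, $R_0\in(0,\infty)$ and
$C_0\in(0,1)$. A pair $(y,r)$ is \emph{admissible} if $y\in U$ and
$0<r<R_0\wedge C_0\,d(y,M\setminus U)$.

(ii) If $*=\infty$, put $U=M$ and fix $R_\infty\ge1$ and $\upsilon\in(0,1)$. A
pair $(y,r)$ is \emph{admissible} if $r>R_\infty(1+d(o,y))^\upsilon$.
\end{defn}

\begin{defn}
In the conditions below, $(y,r)$ and $(y,s)$ range over all admissible pairs,
and the constants are positive and independent of these pairs.
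\begin{itemize}
\item[$\VRD$:] $c(r/s)^{d_1}\le V(y,r)/V(y,s)\le C(r/s)^{d_2}$ if $s\le r$.
\item[$\TJ$:] Both $\TJ_\le$: $\bar J(y,r)\le C/\psi(r)$, and $\TJ_\ge$:
$\bar J(y,r)\ge c/\psi(r)$.
\item[$\ET$:] $c\,\phi(A_0r)\le\E^y\tau(y,r)\le C\phi(A_0r)$ for a constant
$A_0$.
\item[$\NDL$:] For a constant $\eta\in(0,1)$, the process killed at $\tau(y,r)$
has a transition density with respect to $\mu$ which, at time $\phi(\eta r)$,
is at least $c/V(y,r)$ on $B(y,\eta^2r)\times B(y,\eta^2r)$.
\end{itemize}
The chain condition $\Ch$ asks for a constant $A\ge1$ such that $z,w\in U$ can
be joined by points $z=z_0,\dots,z_k=w$ of $M$ with
$d(z_{j-1},z_j)\le A\,d(z,w)/k$. If $*=0$, this is required for all $k\in\N$
when $d(z,w)<R_0$. If $*=\infty$, it is required when $(z,d(z,w)/k)$ and
$(w,d(z,w)/k)$ are admissible.

For an increasing function $g$, we write $\US(g)$ if
$g(r)/g(s)\le C(r/s)^\beta$ for some $\beta>0$, and $\LS(g,\beta_1)$ if
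$g(r)/g(s)\ge c(r/s)^{\beta_1}$, for all $s\le r$ near $*$.
\end{defn}

Let $\sM_+$ be the set of positive non-decreasing functions on $(0,\infty)$;
only their values near $*$ matter. For $x\in U$ put
\[
L_x(\Psi)=\limsup_{t\to*}\frac{d(x,X_t)}{\Psi(t)},\qquad
\bar L_x(\Psi)=\limsup_{t\to*}\frac{\sup_{0<s\le t}d(x,X_s)}{\Psi(t)} .
\]
In the next two theorems, ``a.s.'' refers to $\P^x$ if $*=0$, and to $\P^y$ for
every $y\in M$ if $*=\infty$. The first is the ratio test, which is the main
result of \cite{CKL} (Theorems 1.9 and 1.10 there).

\begin{thm}\label{t:main}
{\rm (i)} Suppose that $\US(\phi)$, $\ET$ and $\TJ$ hold and
$\limsup_{r\to*}\psi(r)/\phi(r)<\infty$. Then for all $\Psi\in\sM_+$ and
$x\in U$, a.s.,
\[
L_x(\Psi)=\bar L_x(\Psi)=
\begin{cases}
0&\text{if }\int_*dt/\phi(\Psi(t))<\infty,\\
\infty&\text{if }\int_*dt/\phi(\Psi(t))=\infty.
\end{cases}
\]

{\rm (ii)} Suppose that $\VRD$, $\Ch$, $\NDL$ and $\TJ_\le$ hold and
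$\limsup_{r\to*}\psi(r)/\phi(r)=\infty$. Then there are $\Psi\in\sM_+$,
constants $0<a_1\le a_2<\infty$ and numbers $a_x\in[a_1,a_2]$ such that
\[
L_x(\Psi)=\bar L_x(\Psi)=a_x\quad\text{a.s., for all }x\in U.
\]
If $*=\infty$, then $a_x$ depends neither on $x$ nor on the starting point.
\end{thm}

The same tools give the companion test \cite[Theorems 1.11 and 1.12]{CKL} for
the explicit normalization $\Psi_1(t)=\phi^{-1}(t/\log|\log t|)\log|\log t|$.
It is not needed for Theorem \ref{t:main}.

\begin{thm}\label{t:explicit}
Suppose that $\VRD$, $\Ch$, $\NDL$, $\TJ_\le$, $\US(\phi)$, $\US(\psi)$ and
$\LS(\phi,1)$ hold, and let
\[
\mathcal I=\int_*\frac{\phi(r)\log|\log r|}{r\,\psi(r\log|\log r|)}\,dr .
\]

{\rm (i)} If $\mathcal I<\infty$, then $L_x(\Psi_1)=a_x$ a.s.\ for all $x\in U$,
with numbers $a_x$ as in Theorem \ref{t:main}(ii).

{\rm (ii)} If $\mathcal I=\infty$ and $\TJ_\ge$ holds, then $L_x(\Psi_1)=\infty$
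a.s.\ for all $x\in U$. Moreover, every $\Psi\in\sM_+$ with $0<L_x(\Psi)<\infty$
a.s.\ satisfies
$\liminf_{t\to*}\Psi(t)/\Psi_1(t)<\infty=\limsup_{t\to*}\Psi(t)/\Psi_1(t)$.
\end{thm}

\begin{remark}
(i) Theorem \ref{t:main} has fewer hypotheses than its counterparts in
\cite{CKL}. There, $\US(\phi)$, $\US(\psi)$ and $\TJ$ are assumed in both parts,
and so is $\LS(\phi,\beta_1)$ with $\beta_1>0$ when $*=\infty$.

(ii) In \cite{CKL}, $R_0$ may be infinite and each condition has its own $C_0$
or $\upsilon$. Decreasing $R_0$ and $C_0$ and increasing $\upsilon$ reduces this
to our setting.

(iii) The value given to $d(y,\partial)$ does not affect the theorems. At zero
this is because $\zeta>0$. At infinity the proofs show that $\zeta=\infty$ a.s.
\end{remark}

The proof in \cite{CKL}, the only one we know in this generality, goes through
two-sided estimates for the distribution of exit times. These involve four
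auxiliary functions, and a truncated process to which two layers of jumps are
attached by Meyer's construction. At infinity, an oscillation estimate for
parabolic functions is also needed. Here all upper bounds come from one
inequality for $X$ itself (Lemma \ref{l:cross}), and the zero-one law follows
directly from $\NDL$ (Proposition \ref{p:01}). For the lower bounds we estimate
the event that $d(x,X_t)$ stays below a multiple of $\Psi(t)$. On that event the
process automatically remains where the hypotheses apply, so no separate
confinement estimate is required.

The tools are classical. Lemma \ref{l:cross} combines the iteration of exit
times, used for diffusions in \cite{BB} and for truncated jump processes in
\cite{CKW,CKL}, with Hoffmann-J\o rgensen's device \cite{HJ} of setting the
large jumps aside. Using it to square a bound parallels the two-jump estimate in
\cite[Proposition 4.9]{CKL}. For Doeblin's argument and its link with tail
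triviality, see \cite{Li}. Lemma \ref{l:surv} and the chaining in Proposition
\ref{p:chain} are standard and also appear in \cite{CKL}. From \cite{CKL} we
keep the idea of a step function $\Psi$ that allows about $\log n$ moves on the
$n$-th scale.

Section \ref{s:tools} contains the estimates and the zero-one law, and Section
\ref{s:proofs} contains the proofs of the theorems.

\medskip
\noindent\textbf{Notations}: The letters $c,C$ denote positive constants which
may change from line to line and never depend on $n$. We write $f\asymp g$ if
$cg\le f\le Cg$. The meaning of ``for large $n$'' may depend on $x$. By
monotonicity, $\US(g)$ extends with a larger constant to every interval $(0,c]$
if $*=0$, and to every interval $[c,\infty)$ if $*=\infty$. We use this without
comment.

\section{Exit times from balls and a zero-one law}\label{s:tools}

Call a positive sequence $(r_n)$ a \emph{scale sequence} if $r_n\to0$ when
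$*=0$, and if $\liminf_n n^{-1}\log r_n>0$ when $*=\infty$. For such a sequence,
any $x\in U$ and any $K\ge1$,
\begin{equation}\label{e:loc}
\text{for large $n$, every $(y,\rho)$ with $y\in B(x,Kr_n)$ and
$r_n/n\le\rho\le Kr_n$ is admissible.}
\end{equation}
This is clear at zero. At infinity it holds because
$(1+d(o,x)+Kr_n)^\upsilon=o(r_n/n)$.

\subsection{Upper bounds for exit probabilities}

A path that leaves a ball of radius $2ks$ either makes a jump of size at least
$s$ or leaves $k$ successive balls of radius $s$. This gives the following
inequality.

\begin{lem}\label{l:cross}
Let $x\in M$, $s,t>0$, $\lambda\ge0$ and $k\in\N$. Suppose that for all
$y\in B(x,2ks)$,
\[
\E^y\big[e^{-\lambda\tau(y,s)};\ \tau(y,s)\le t\big]\le q
\quad\text{and}\quad \bar J(y,s)\le\kappa .
\]
Then $\P^x(\tau(x,2ks)\le t)\le e^{\lambda t}q^k+\kappa t$.
\end{lem}

\begin{proof}
We may assume that $q<1$. Put $\tau=\tau(x,2ks)$, $\sigma_0=0$ and
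$\sigma_{j+1}=\inf\{u>\sigma_j:d(X_{\sigma_j},X_u)\ge s\}$. Since
$X_{\sigma_j}\in B(x,2ks)$ on $\{\sigma_j<\tau\}$, the strong Markov property
at $\sigma_{k-1},\dots,\sigma_1$ gives
\[
\P^x(\sigma_{k-1}<\tau,\ \sigma_k\le t)
\le e^{\lambda t}\,\E^x\big[e^{-\lambda\sigma_k};\ \sigma_{k-1}<\tau,\
\sigma_k\le t\big]\le e^{\lambda t}q^k .
\]
By \eqref{e:LS}, a jump of size at least $s$ occurs in $(0,\tau\wedge t]$ with
probability at most $\kappa t$. Suppose that there is no such jump, that
$\tau\le t$, and that $X_{\tau-}$ exists in $M$. Then $\tau<\zeta$, and
$d(X_{\sigma_j},X_{\sigma_{j+1}})<2s$ whenever $\sigma_{j+1}\le\tau$. If
$\sigma_j\le\tau<\sigma_{j+1}$ for some $j<k$, then $d(x,X_\tau)<2js+s<2ks$,
which is impossible. Hence $\sigma_{k-1}<\sigma_k\le\tau\le t$, and this event
was estimated above.

It remains to exclude the event that $\tau=\zeta\le t$ and $X_{\zeta-}$ does not
exist in $M$; this step is void for a Hunt process with no killing. Being
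locally compact and separable, $M$ has a complete metric $d'$ inducing its
topology. Define $\sigma_j'$ like $\sigma_j$, with $(d',\eps)$ in place of
$(d,s)$. By the Cauchy criterion, the event in question lies in the union over
rational $\eps>0$ of $G_\eps=\{\sigma'_j<\tau\wedge t\text{ for all }j\}$. On
$G_\eps$ we have $\sigma_j'\uparrow\zeta\le t$, since left limits exist before
$\zeta$. As $\tau(y,s)\le\zeta$, the strong Markov property at $\sigma_j'$ gives
\[
\E^x[e^{-\lambda\zeta};G_\eps]\le
q\,\E^x[e^{-\lambda\sigma_j'};\ \sigma_j'<\tau\wedge t]
\ \longrightarrow\ q\,\E^x[e^{-\lambda\zeta};G_\eps]\qquad(j\to\infty).
\]
Thus $\P^x(G_\eps)=0$.
\end{proof}

Either $\ET$ or $\NDL$ supplies a constant $q<1$ for this lemma.

\begin{lem}\label{l:surv}
Under $\US(\phi)$ and $\ET$ there is $\eps\in(0,1)$ such that
$\P^y(\tau(y,s)\le\eps\phi(s))\le1-\eps$ whenever $(y,s)$ and all $(z,2s)$ with
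$z\in B(y,s)$ are admissible.
\end{lem}

\begin{proof}
With $\tau=\tau(y,s)$, the Markov property at time $t$ gives
\[
c\phi(s)\le\E^y\tau\le t+\P^y(\tau>t)\sup_{z\in B(y,s)}\E^z\tau(z,2s)
\le t+C\phi(s)\P^y(\tau>t).
\]
Take $t=c\phi(s)/2$.
\end{proof}

Under $\VRD$ and $\NDL$ there is $p\in(0,1)$ with the following property. Let
$(z,s)$ and $(z,\eta^2s/2)$ be admissible, let $h=\phi(\eta s)$, and let $\nu$
be the restriction of $\mu$ to $B(z,\eta^2s/2)$, normalized to have mass one.
Then
\begin{equation}\label{e:minor}
\P^y\big(X_h\in\cdot\,,\ \tau(z,s)>h\big)\ge p\,\nu(\cdot)
\qquad\text{for all }y\in B(z,\eta^2s).
\end{equation}
Indeed, $\NDL$ gives this with $cV(z,\eta^2s/2)/V(z,s)$ in place of $p$, and
$\VRD$ bounds that ratio from below. Taking $y=z$, we get
\begin{equation}\label{e:q}
\E^z e^{-\tau(z,s)/h}\le1-p+p/e=:q_0<1 .
\end{equation}

\subsection{Lower bounds for the limsup}

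The first bound comes from large jumps.

\begin{prop}\label{p:jump}
Suppose that $\TJ_\ge$ and $\US(\psi)$ hold. If $\Psi\in\sM_+$ and
$\int_*dt/\psi(\Psi(t))=\infty$, then $L_x(\Psi)=\infty$ $\P^x$-a.s.\ for all
$x\in U$.
\end{prop}

\begin{proof}
If $*=0$, the divergence forces $\Psi(0+)=0$. So in both cases, for each large
$K$ there is a neighbourhood $I$ of $*$ such that $(y,2K\Psi(t))$ is admissible
for all $t\in I$ and $y\in B(x,K\Psi(t))$. For $[a,b]\subset I$, let
\[
T=b\wedge\inf\{t\ge a:\ d(x,X_t)\ge K\Psi(t)\}.
\]
If $a<t<T$, then $d(x,X_t)<K\Psi(t)$ and $d(x,X_{t-})\le K\Psi(t)$. Hence the
only $t\in(a,T]$ at which a jump of size at least $2K\Psi(t)$ can occur is
$t=T$. By \eqref{e:LS},
\[
1\ge\E^x\int_a^T\bar J(X_t,2K\Psi(t))\,dt
\ge c_K\,\P^x(T=b)\int_a^b\frac{dt}{\psi(\Psi(t))}.
\]
Let $a\to0$ if $*=0$, and $b\to\infty$ if $*=\infty$. We find that, with
probability one, $d(x,X_t)<K\Psi(t)$ does not hold throughout any neighbourhood
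of $*$. So $L_x(\Psi)\ge K$, and $K$ is arbitrarily large.
\end{proof}

The second bound comes from many small moves. Assume $\VRD$ and $\NDL$. For
$n\ge2$, and a given positive sequence $(s_n)$, put
\begin{equation}\label{e:seq}
k_n=\Big\lceil\frac{\log n}{\log(1/p)}\Big\rceil,\qquad
r_n=k_ns_n,\qquad t_n=k_n\phi(\eta s_n).
\end{equation}
Note that $p/n\le p^{k_n}\le1/n$. We call $(s_n)$ \emph{lacunary} if, from some
index on, $(r_n)$ is a monotone scale sequence and $t_{n+1}<t_n/2$ (if $*=0$) or
$t_{n+1}>2t_n$ (if $*=\infty$). The points $2t_n$ then cut a neighbourhood of
$*$ into intervals $I_n=(u_n,2t_n]$, and $[t_n,2t_n]\subset I_n$. The
\emph{step function} of $(s_n)$ is the function $\Psi\in\sM_+$ equal to $r_n$ on
$I_n$ and constant outside that neighbourhood.

\begin{prop}\label{p:chain}
Under $\VRD$, $\Ch$ and $\NDL$ there is $\gamma>0$ such that the step function
$\Psi$ of any lacunary sequence satisfies $L_x(\Psi)\ge\gamma$ $\P^x$-a.s.\ for
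all $x\in U$.
\end{prop}

\begin{proof}
By $\VRD$ there is $\ell>1$ such that $V(z,\ell\rho)>V(z,\rho)$ whenever both
pairs are admissible. Put $\gamma=\eta^2/(6A\ell)$. We claim that for large $n$,
\begin{equation}\label{e:move}
\P^z\big(d(x,X_{t_n})\ge\gamma r_n\big)\ge p/n
\qquad\text{for all }z\in B(x,\gamma r_n).
\end{equation}
We drop the index $n$. All pairs used below are admissible by \eqref{e:loc}.
Choose $w$ with $3\gamma r\le d(z,w)<3\ell\gamma r$. By $\Ch$ there are points
$z=z_0,\dots,z_k=w$ with $d(z_{j-1},z_j)\le\eta^2s/2$, and they all lie in
$B(x,r)$. Let $D_j=B(z_j,\eta^2s/2)$. Since $D_{j-1}\subset B(z_j,\eta^2s)$,
\eqref{e:minor} shows that from any point of $D_{j-1}$ the process is in $D_j$
at time $\phi(\eta s)$ with probability at least $p$. Hence
$\P^z(X_t\in D_k)\ge p^k\ge p/n$. Every point of $D_k$ is at distance at least
$2\gamma r-\eta^2s/2$ from $x$, and this exceeds $\gamma r$ once $k$ is large.
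This proves \eqref{e:move}.

Let $\Gamma_n$ be the event that both $X_{t_n}$ and $X_{2t_n}$ lie in
$B(x,\gamma r_n)$. By \eqref{e:move}, $\P^x(\Gamma_n\mid\sF_{t_n})\le1-p/n$. The
intervals $[t_n,2t_n]$ are disjoint. Conditioning at their left endpoints, from
the latest to the earliest, we obtain for large $m$
\[
\P^x\Big(\bigcap_{n=m}^{m'}\Gamma_n\Big)\le\prod_{n=m}^{m'}\Big(1-\frac pn\Big)
\longrightarrow0\qquad(m'\to\infty).
\]
So, with probability one, infinitely many $\Gamma_n$ fail. As $\Psi=r_n$ on
$[t_n,2t_n]$, the result follows.
\end{proof}

\subsection{A zero-one law at infinity}

A limsup normalized by a step function is not obviously invariant under time
shifts, so we argue in space-time.

\begin{prop}\label{p:01}
Let $*=\infty$. Suppose that $\VRD$ and $\NDL$ hold and that
$\P^y(\zeta=\infty)=1$ for all $y\in M$. Then for every positive piecewise
continuous $\Psi$ there is $a\in[0,\infty]$ such that $\P^y(L_o(\Psi)=a)=1$ for
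all $y\in M$.
\end{prop}

\begin{proof}
For $u\ge0$ let $Z_u=\limsup_{t\to\infty}d(o,X_t)/\Psi(t+u)$, so that
$Z_{u+v}\circ\theta_v=Z_u$. Fix $b\ge0$ and put $f(u,y)=\P^y(Z_u>b)$. By the
Markov property,
\begin{equation}\label{e:harm}
f(u,y)=\E^yf(u+v,X_v),\qquad u,v\ge0.
\end{equation}
Let $\omega=\sup\{f(u,y)-f(u,z):u\ge0,\ y,z\in M\}\le1$. Given $y$ and $z$, take
$s$ so large that \eqref{e:minor}, with centre $o$, applies to both points. For
$v=\phi(\eta s)$, the laws of $X_v$ under $\P^y$ and $\P^z$ are then probability
measures on $M$ with the common part $p\nu$. So \eqref{e:harm} gives
$f(u,y)-f(u,z)\le(1-p)\omega$. Hence $\omega\le(1-p)\omega$, that is,
$\omega=0$, and \eqref{e:harm} shows that $f$ is constant.

Now $\P^y(Z_0>b\mid\sF_v)=f(v,X_v)$ is constant. Thus $\{Z_0>b\}$ is independent
of every $\sF_v$, and so of itself. Its probability is $0$ or $1$, the same for
all $y$. Since $b$ is arbitrary, the result follows.
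\end{proof}

\section{Proofs of Theorems \ref{t:main} and \ref{t:explicit}}\label{s:proofs}

It suffices to study $L_x(\Psi)$ under $\P^x$. Indeed, $L_x\le\bar L_x$ always.
Equality holds for $\Psi\in\sM_+$ if $*=0$, and also if $*=\infty$ and
$\Psi(t)\to\infty$. The reason is that a bound $d(x,X_t)\le c\Psi(t)$ near $*$
passes to the running supremum, since $\Psi$ is non-decreasing and paths are
bounded on compact subintervals of $[0,\zeta)$. If $*=\infty$, the triangle
inequality also gives $L_x=L_y$ when $\Psi(t)\to\infty$. A bounded $\Psi$ occurs
at infinity only in case (i-a) below, and then $L_y=\infty$ still implies
$L_x=\bar L_x=\infty$. Note also that, if $*=\infty$, then $L_x(\Psi)<\infty$
implies $\zeta=\infty$.

In each application of Lemma \ref{l:cross} below, the pairs involved are
admissible for large $n$ by \eqref{e:loc}, and $\kappa$ comes from $\TJ_\le$.

\begin{proof}[\bf Proof of Theorem \ref{t:main}]
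Fix $x\in U$.

(i-a) Suppose that $\int_*dt/\phi(\Psi(t))=\infty$. Since $\psi\asymp\phi$ near
$*$, Proposition \ref{p:jump} gives $L_x(\Psi)=\infty$.

(i-b) Suppose that $\int_*dt/\phi(\Psi(t))<\infty$. If $*=0$ and $\Psi(0+)>0$,
then $L_x(\Psi)=0$ by right continuity, so we exclude this case. Let
$t_n=2^{-n}$ if $*=0$ and $t_n=2^n$ if $*=\infty$. Fix $\delta>0$ and put
\[
r_n=\delta\Psi(t_n),\qquad \alpha_n=t_n/\phi(r_n),\qquad b_n=\alpha_n+n^{-2}.
\]
By $\US(\phi)$ we have $\alpha_n\le C\int_{t_n/2}^{t_n}dt/\phi(\Psi(t))$, so
$\sum b_n<\infty$. We may take $\beta\ge2$ in $\US(\phi)$. The sequence $(r_n)$
is a scale sequence, because at infinity $2^n\le\phi(r_n)\le Cr_n^\beta$ for
large $n$.

For large $n$, let $k=\lceil b_n^{-1/(2\beta)}\rceil\le2\sqrt n$ and
$s=r_n/(2k)$. Then
\[
t_n/\phi(s)\le Ck^\beta\alpha_n\le Cb_n^{1/2}\longrightarrow0,
\]
so eventually $2t_n\le\eps\phi(s)$, with $\eps$ from Lemma \ref{l:surv}. Lemma
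\ref{l:cross} with $\lambda=0$ and $q=1-\eps$ now gives, for all
$y\in B(x,4r_n)$,
\[
\P^y(\tau(y,r_n)\le2t_n)\le(1-\eps)^k+Ct_n/\phi(s)\le Cb_n^{1/2},
\]
where we used $(1-\eps)^k\le Ck^{-\beta}$. Apply the lemma once more, with
$\lambda=0$, $k=2$, $s=r_n$ and this bound as $q$:
\[
\P^x(\tau(x,4r_n)\le2t_n)\le Cb_n+C\alpha_n .
\]
By the Borel--Cantelli lemma, a.s.\ for large $n$ we have
$d(x,X_t)<4r_n\le4\delta\Psi(t)$ for all $t\in[t_n,2t_n]$. Since $\delta$ is
arbitrary, $L_x(\Psi)=0$. At infinity, the choice $\Psi(t)=\phi^{-1}(t^2)$ shows
that $\zeta=\infty$ a.s.

\smallskip
(ii) Use the notation \eqref{e:seq}. Since $\limsup_{r\to*}\psi(r)/\phi(r)=\infty$,
we can choose $s_2,s_3,\dots$ successively so that $\psi(s_n)\ge n^3\phi(s_n)$,
each so close to $*$ that the sequence is lacunary. Let $\Psi$ be its step
function. By Proposition \ref{p:chain}, $L_x(\Psi)\ge\gamma$.

Choose $N\in\N$ with $e^2q_0^N\le p^2$. By \eqref{e:q}, Lemma \ref{l:cross}
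applies with $s=s_n$, $k=Nk_n$ and $\lambda=1/\phi(\eta s_n)$. For large $n$ it
gives
\[
\P^x(\tau(x,2Nr_n)\le2t_n)\le(e^2q_0^N)^{k_n}+\frac{Ck_n\phi(s_n)}{\psi(s_n)}
\le\frac1{n^2}+\frac{Ck_n}{n^3}.
\]
By the Borel--Cantelli lemma, a.s.\ for large $n$ we have $d(x,X_t)<2N\Psi(t)$
on $I_n$. Thus $\gamma\le L_x(\Psi)\le2N$, and neither bound depends on $x$. At
zero, $L_x(\Psi)$ is $\P^x$-a.s.\ constant by Blumenthal's zero-one law. At
infinity, the upper bound gives $\zeta=\infty$ a.s.\ from every starting point.
Since $L_x(\Psi)=L_o(\Psi)$, Proposition \ref{p:01} completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:explicit}]
In \eqref{e:seq} take $s_n=\Lambda^{-n}$ if $*=0$ and $s_n=\Lambda^n$ if
$*=\infty$. By $\LS(\phi,1)$, this sequence is lacunary for a large constant
$\Lambda$. Let $\Psi_0$ be its step function. By the two scaling conditions on
$\phi$, we have $u_n\asymp t_n$ and $|\log t_n|\asymp n$, and $\phi^{-1}$
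satisfies $\US$. So for $t\in[u_n,2t_n]$ we have $\log|\log t|\asymp k_n$ and
$\phi^{-1}(t/\log|\log t|)\asymp s_n$. Hence $\Psi_1\asymp\Psi_0$ near $*$. The
integral of $1/\psi(\Psi_0)$ over $I_n$, and the part of $\mathcal I$ over
$[s_n,\Lambda s_n]$, are both comparable to $t_n/\psi(r_n)$. Therefore
\begin{equation}\label{e:equiv}
\mathcal I<\infty\iff\sum t_n/\psi(r_n)<\infty
\iff\int_*dt/\psi(\Psi_0(t))<\infty .
\end{equation}

We claim that there is $N\in\N$ with the following property. If $(\rho_n)$ is a
scale sequence with $\rho_n\ge r_n$ for large $n$ and
$\sum t_n/\psi(\rho_n)<\infty$, then for all $x\in U$,
\begin{equation}\label{e:claim}
\tau(x,8N\rho_n)>2t_n\quad\text{for large $n$,}\quad\P^x\text{-a.s.}
\end{equation}
The proof follows (i-b). Put $b_n=t_n/\psi(\rho_n)+n^{-2}$. For large $n$, let
$j$ be the least integer with $p^j\le b_n^{1/2}$, and let $s=\rho_n/j$. Then
$1\le j\le k_n$ and $s/s_n\ge k_n/j\ge1$. So $\LS(\phi,1)$ gives
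$2t_n/\phi(\eta s)\le C_1j$, where $C_1$ depends only on $\phi$. Choose $N$ with
$e^{C_1}q_0^N\le p$. By $\US(\psi)$, \eqref{e:q} and Lemma \ref{l:cross} with
$k=Nj$ and $\lambda=1/\phi(\eta s)$, for all $y\in B(x,8N\rho_n)$,
\[
\P^y(\tau(y,2N\rho_n)\le2t_n)\le p^j+Cj^\beta b_n\le Cb_n^{1/2},
\]
where we used $j\le C\log(1/b_n)$. A second application, with $k=2$ and
$\lambda=0$, gives $\P^x(\tau(x,8N\rho_n)\le2t_n)\le Cb_n$, and \eqref{e:claim}
follows. At infinity, a rapidly growing choice of $\rho_n$ shows that
$\zeta=\infty$ a.s.

(i) By \eqref{e:equiv}, we may take $\rho_n=r_n$ in \eqref{e:claim}. Together
with Proposition \ref{p:chain}, this gives $\gamma\le L_x(\Psi_0)\le8N$. Since
$\Psi_1\asymp\Psi_0$, the two zero-one laws finish the proof as before.

(ii) By \eqref{e:equiv} and Proposition \ref{p:jump}, $L_x(\Psi_0)=\infty$, and
so $L_x(\Psi_1)=\infty$. Let $\Psi\in\sM_+$ satisfy $0<L_x(\Psi)<\infty$ a.s.
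Then $\Psi/\Psi_1$ is unbounded near $*$, and $\Psi(0+)=0$ if $*=0$. Moreover,
$\int_*dt/\psi(\Psi(t))<\infty$ by Proposition \ref{p:jump}. Suppose that
$\Psi/\Psi_1\to\infty$. For $\delta>0$ put $\rho_n=\delta\Psi(u_n)$. Then
$\rho_n\ge r_n$ for large $n$, and
$t_n/\psi(\rho_n)\le C\int_{u_n/2}^{u_n}dt/\psi(\Psi(t))$ is summable. Hence
\eqref{e:claim} gives $L_x(\Psi)\le8N\delta$ for every $\delta>0$, a
contradiction.
\end{proof}

\end{document}
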